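\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmi}{Theorem}
\newtheorem{cori}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{remi}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\BB}{\mathbb B}
\newcommand{\Bdr}{\mathrm B_{\mathrm{dR}}}
\newcommand{\g}{\mathfrak g}
\newcommand{\mc}{\mathcal}
\newcommand{\wh}{\widehat}
\newcommand{\Ab}{\mathrm{Ab}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Jac}{Jac}

\title{The unipotent Kummer map of a $p$-adic curve is injective}
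\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective curve of genus at least two over a complete discretely valued field $K$ of mixed characteristic $(0,p)$, with Jacobian $J$. We show that the $\Q_p$-unipotent Kummer map of $X$ is injective, with no hypothesis on $p$, on the residue field, or on the reduction of $X$. It stays injective after passing to the metabelian quotient of the fundamental group and to the infinite extension $K(J[p^\infty])$. The main step is to show that the Galois group of this extension fixes no nonzero element of the pro-$p$ Alexander module of $X$. For this we compute the reduction of the Prym varieties in a general $\Z_p$-tower over $X$, and we prove a finiteness theorem for locally analytic vectors in $\mathrm B_{\mathrm{crys}}^{+,\varphi=p}$.
\end{abstract}

\maketitle
\tableofcontents

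\section*{Introduction}

Let $K$ be a $p$-adic field, and let $X$ be a smooth projective geometrically connected curve over $K$ of genus $g\geqslant2$, with Jacobian $J$. For $x,y\in X(K)$ let $U$ be the $\Q_p$-pro-unipotent \'etale fundamental group of $X_{\overline K}$ at $x$, and let $P_{x,y}$ be the $U$-torsor of paths from $x$ to $y$. The \emph{unipotent Kummer map}
\[
j\colon X(K)\to H^1(G_K,U(\Q_p)),\qquad y\mapsto [P_{x,y}],
\]
is the local half of Kim's non-abelian Chabauty method (see \cite{Kim05,Kim09}). The loci which that method cuts out in $X(K)$ are unions of fibres of $j$. So the expectation that they eventually consist of global points (see \cite{BDKW}) leads one to ask whether $j$ is injective. This is the injectivity part of the unipotent section conjecture over $K$.

One has $j(y)=j(y')$ exactly when $P_{y,y'}(\Q_p)$ has a Galois-fixed point. The abelianization of $U$ cannot exclude this, since it identifies any two points whose difference is torsion in $J$. Three neighbouring questions are well understood.

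\medskip
\noindent\textbf{The complex case (\cite{Hain}):} The mixed Hodge structures on path spaces come with integral lattices. With these, Abel's theorem already separates points.

\medskip
\noindent\textbf{The pro-$p$ case (\cite{Mochizuki}):} Mochizuki proved that the torsor of pro-$p$ paths between distinct points has no Galois-fixed point (Theorem C of op.\ cit.). A fixed point of $P_{x,y}(\Q_p)$ may have unbounded denominators, so this does not apply to $j$.

\medskip
\noindent\textbf{Residue characteristic different from $p$ (\cite{BettsDogra}):} Here $j$ has finite image, and Betts--Dogra describe its fibres in terms of the reduction graph of $X$.

\medskip
We answer the question for every reduction type, and in a stronger form. Write $U''$ for the second derived subgroup of $U$, and set $K_\infty=K(J[p^\infty])$.

\begin{thmi}[see Theorem \ref{thm:main}]\label{thmi:main}
Let $K$ be a subfield of a complete discretely valued field of mixed characteristic $(0,p)$. If $x\ne y$ are points of $X(K)$, then $G_{K_\infty}$ has no fixed point in $(P_{x,y}/U'')(\Q_p)$. In particular, $j$ is injective.
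\end{thmi}

\begin{cori}[see Corollary \ref{cor:depth}]
If $K$ is finite over $\Q_p$, then the Kummer map attached to some finite-dimensional metabelian quotient of $U$ is injective on $X(K)$.
\end{cori}

\begin{remi}
We add three comments on the scope of Theorem \ref{thmi:main}.
\begin{itemize}
\item We are not aware of a published proof of the injectivity of $j$ in this generality, even for finite extensions of $\Q_p$ and the full group $U$.
\item In genus at least two it implies Mochizuki's injectivity theorem, which we do not use. It also extends that theorem from sub-$p$-adic fields to arbitrary residue fields.
\item By functoriality it holds for open subsets of $X$. We do not treat affine hyperbolic curves of genus $0$ or $1$.
\end{itemize}
\end{remi}

\medskip
\noindent\textbf{The Alexander module.}
A fixed unipotent path only gives information in a formal neighbourhood of the trivial character of $T=T_pJ$. We need to carry this information to characters of large finite order. The group $G_{K_\infty}$ acts linearly over $\Lambda=\Z_p[[T]]$ on the homology of the maximal abelian pro-$p$ cover of $X$. So a fixed path is a formal solution of a system of linear equations over $\Lambda$, and it is rational if it is unique. Uniqueness comes from the following result, in which $\Delta$ is the maximal pro-$p$ quotient of $\pi_1(X_{\overline K},x)$.

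\begin{thmi}[see Theorem \ref{thm:alexander}]\label{thmi:alexander}
For $K$ as in Theorem \ref{thmi:main}, one has $(\Delta'/\Delta'')^{G_{K_\infty}}=0$.
\end{thmi}

The study of the Galois action on $\Delta'/\Delta''$ through the Jacobians of abelian covers goes back to Ihara \cite{Ihara}. We use the tower $X_n\to X$ defined by a general homomorphism $\lambda\colon T\to\Z_p(1)$. Hodge--Tate theory attaches a differential form $\omega_\lambda$ to $\lambda$. For large $n$, the Prym variety of $X_n\to X_{n-1}$ turns out to have potentially good supersingular reduction, with one isogeny factor for each zero $z$ of $\omega_\lambda$. Up to a bounded error, $G_{K_\infty}$ acts on this factor through the Kummer character of $z$ (see Proposition \ref{prop:prym}). The idea that zeros of $\omega_\lambda$ produce new components in stable reductions is due to Lepage \cite{Lepage}, who used it for Mumford curves.

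\medskip
\noindent\textbf{Locally analytic vectors.}
It remains to see that these Kummer characters are nontrivial. The difficulty is that $z$ is in general transcendental over $K$. It is a point over a perfectoid field, in which many elements are infinitely $p$-divisible. But $z$ is a locally analytic point for the Galois action, and this is enough by the next result.

\begin{thmi}[see Theorem \ref{thm:la}]\label{thmi:la}
Suppose that $K$ is complete and discretely valued, with algebraically closed residue field. Let $L\supseteq K(\mu_{p^\infty})$ be the extension cut out by a de Rham representation. Let $b\in\mathrm B_{\mathrm{crys}}^{+,\varphi=p}$ be fixed by $G_L$, and suppose that $\theta(b)\in\wh L$ is locally analytic. Then $b$ generates a finite-dimensional representation of $\Lie\Gal(L/K)$.
\end{thmi}

The proof starts from the theorem of Berger--Colmez \cite{BC} that the Sen operator kills locally analytic vectors. We divide this operator by $t$ and obtain a vector bundle of positive slope on the Fargues--Fontaine curve. For other results on locally analytic vectors on this curve, see \cite{Porat}.

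\medskip
\noindent\textbf{Notation and terminology.}
In \S\S\ref{s:la}--\ref{s:galois} we use the following notation:
\begin{itemize}
\item $K$ is a complete discretely valued field of characteristic $0$, with \emph{algebraically closed} residue field $k$ of characteristic $p$, and $C$ is the completion of $\overline K$;
\item $X$, $g$ and $J$ are as above, $x\in X(K)$, and $\iota\colon X\to J$ is the map $w\mapsto[w-x]$;
\item $T=T_pJ$, $V=T[1/p]$, $K_n=K(J[p^n])$ and $\Gamma=\Gal(K_\infty/K)$;
\item $G\subseteq\mathrm{GL}(V)$ is the Zariski closure of $\Gamma$, and $\g=\Lie\Gamma$;
\item $\BB=\mathrm B_{\mathrm{crys}}^{+,\varphi=p}$, which sits in the exact sequence $0\to\Q_pt\to\BB\xrightarrow{\theta}C\to0$.
\end{itemize}
We may always replace $K$ by a finite extension. Thus we assume that $J$ is semistable and that $G$ is connected. We write $\wh J$ for the formal group of the N\'eron model of $J$, and also for its generic fibre.

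Let $E$ be a $p$-adic representation of $G_K$ cutting out an extension $L\supseteq K(\mu_{p^\infty})$. Set $\Gamma_L=\Gal(L/K)$ and $\g_L=\Lie\Gamma_L$. We use three facts about the Sen operator $\Theta\in(C\otimes\End E)^{G_K}$.
\begin{enumerate}
\item[(S1)] The smallest $\Q_p$-subspace of $\End E$ whose $C$-span contains $\Theta$ is $\g_L$ (see \cite[Theorem 11]{Sen80}).
\item[(S2)] If $E$ is Hodge--Tate, then $\Gamma_L$ is open in the $\Q_p$-points of its Zariski closure. The identity component of that closure is the smallest subgroup defined over $\Q_p$ through which the Hodge--Tate cocharacter factors (see \cite{Sen73}).
\item[(S3)] The element $\Theta\in C\otimes\g_L$, viewed as a map $\wh L^{\mathrm{la}}\to C$, is zero (see \cite[\S6]{BC}).
\end{enumerate}

\section{Locally analytic vectors in $\mathrm B_{\mathrm{crys}}^{+,\varphi=p}$}\label{s:la}

The curve $X$ plays no role in this section. Fix $E$ and $L$ as above, with $E$ de Rham. Set $d=\dim\g_L$. Let $\mathsf U$ be the enveloping algebra of $\g_L$, with its standard filtration $(\mathsf U_i)_{i\geqslant0}$.

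\begin{thm}\label{thm:la}
If $b\in\BB^{G_L}$ and $\theta(b)\in\wh L^{\mathrm{la}}$, then $b$ is locally analytic and $\dim_{\Q_p}\mathsf Ub<\infty$.
\end{thm}

\subsection{Dividing the Sen operator by $t$}
Consider the ring
\[
\mc R=\varprojlim_i\big((\Bdr^+/t^i)^{G_L}\big)^{\mathrm{la}}\subseteq\Bdr^+,
\]
on which $\g_L$ acts by derivations. Multiplication by $t$ identifies $(\Bdr^+/t^i)(1)$ with the closed subspace $t\Bdr^+/t^{i+1}$ of $\Bdr^+/t^{i+1}$. Hence $\mc R\cap t\Bdr^+=t\mc R$.

The representation $\g_L\subseteq\End E$ is de Rham, so $\Theta$ lifts to an element $\widetilde\Theta$ of $(\Bdr^+\otimes\g_L)^{G_K}$. The coefficients of $\widetilde\Theta$ span a finite-dimensional representation of $\Gamma_L$, and so lie in $\mc R$. By (S3) we have $\widetilde\Theta(\mc R)\subseteq t\mc R$. Therefore
\[
\nabla=t^{-1}\widetilde\Theta
\]
preserves $\mc R$. We regard $\nabla$ as an element of the smash product $\mc R[1/t]\otimes_{\Q_p}\mathsf U$, with coefficients written on the left.

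\subsection{Bundles of differential operators}
We use vector bundles on the Fargues--Fontaine curve attached to $C^\flat$ and their Harder--Narasimhan theory (see \cite{FF}). Recall that $H^0(\mc O)=\Q_p$ and $H^0(\mc O(1))=\BB$. Completion at the point $\infty$ is the inclusion $\BB\subseteq\Bdr^+$. A $\Bdr^+$-lattice in $\Bdr\otimes N$, for a finite-dimensional $\Q_p$-space $N$, defines a modification of $N\otimes\mc O$ at $\infty$.

\begin{construction}
Let $\mc T$ be the modification of $\g_L\otimes\mc O$ given by the lattice spanned by $\g_L$ and $\nabla$. Let $\mc E_i$ be the modification of $\mathsf U_i\otimes\mc O$ given by the lattice spanned by all products of at most $i$ elements of $\g_L\cup\{\nabla\}$.
\end{construction}

We have inclusions $\mathsf U_i\otimes\mc O\subseteq\mc E_i\subseteq\mc E_{i+1}$. Taking symbols shows that $\mc E_i/\mc E_{i-1}$ is, modulo torsion, $\Sym^i\mc T$. Right multiplication by an element of $\g_L$ is linear in the coefficients, so it defines compatible maps $\mc E_i\to\mc E_{i+1}$.

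\begin{lem}\label{lem:slope}
The bundle $\Sym^i\mc T$ is semistable of slope $i/d$.
\end{lem}
\begin{proof}
The bundle $\mc T$ has rank $d$ and degree $1$. It contains $\g_L\otimes\mc O$, so its slopes are nonnegative. A map $\mc T\to\mc O$ is given by a linear form on $\g_L$ which kills $\Theta$, and so is zero by (S1). Thus all slopes are positive. As the degree is $1$, the bundle $\mc T$ is semistable. Its symmetric powers are then semistable as well.
\end{proof}

Let $\mc Q_i$ be the largest quotient bundle of $\mc E_i$ all of whose slopes are at most $1$.

\begin{lem}\label{lem:stable}
The natural map $\mc Q_{i-1}\to\mc Q_i$ is an isomorphism for large $i$.
\end{lem}
\begin{proof}
Set $\delta=\mathrm{rank}-\deg$, so that $\delta(\mc Q_i)\geqslant0$. Let $\mc K$ and $\mc N$ be the kernel and cokernel of the map. Then $\delta(\mc K)\geqslant0$. The sheaf $\mc N$ is a quotient of $\mc E_i/\mc E_{i-1}$. So for $i>d$, Lemma \ref{lem:slope} gives $\delta(\mc N)<0$ unless $\mc N=0$. Since
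\[
\delta(\mc Q_i)=\delta(\mc Q_{i-1})-\delta(\mc K)+\delta(\mc N),
\]
we have $\mc N=0$ for large $i$. From then on the ranks do not increase, so they stabilize.
\end{proof}

\subsection{Proof of Theorem \ref{thm:la}}
The subspace $\theta(\BB^{G_L})$ of $\wh L$ is closed, and
\[
0\to\Q_p(1)\to\BB^{G_L}\to\theta(\BB^{G_L})\to0
\]
is an exact sequence of Banach representations of $\Gamma_L$. Passing to locally analytic vectors is exact on any such sequence whose first term is admissible (see \cite[\S2.2]{Pan}). So $b$ is locally analytic, and in particular lies in $\mc R$.

Consider the map $\beta\colon\mathsf U\to\BB$ given by $u\mapsto ub$. Every product of elements of $\g_L\cup\{\nabla\}$ sends $b$ into $\mc R\subseteq\Bdr^+$. Hence $\beta$ extends to compatible maps $\mc E_i\to\mc O(1)$, and these factor through $\mc Q_i$. Let $\mc Q$ be the stable value given by Lemma \ref{lem:stable}. Right multiplication defines a homomorphism $\mathsf U^{\mathrm{op}}\to\End(\mc Q)$. If $e\in H^0(\mc Q)$ is the image of $1$, then $\beta(u)$ is the image of $e\cdot u$.

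It therefore suffices to see that $\mathsf U$ has finite-dimensional image in $\End(\mc Q)$. Semistable bundles have finite-dimensional endomorphism algebras. So an ideal $I\subseteq\mathsf U$ of finite codimension kills the graded pieces of the Harder--Narasimhan filtration of $\mc Q$, and some power $I^r$ kills $\mc Q$. As $\mathsf U$ is Noetherian, $I^r$ also has finite codimension. \qed

\section{Prym varieties in a $\Z_p$-tower}\label{s:prym}

We now describe the reduction of cyclic \'etale covers of $X$ of large $p$-power degree. As an application we show that certain divisors on these covers have nonzero Kummer class.

\subsection{The tower attached to a character}
Let $\lambda\colon T\to\Z_p(1)$ be a surjective homomorphism. Pull back $[p^n]\colon J\to J$ along $\iota$ and push out along $\lambda$. This gives a geometrically connected $\mu_{p^n}$-torsor $X_n\to X$, defined over $K_n$. Let $\tau$ be a generator of $\mu_p$ and set
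\[
P_n=(1-\tau)\Jac(X_n).
\]
Then $\dim P_n=(g-1)\phi(p^n)$, where $\phi$ is Euler's function.

By Cartier duality, the restriction of $\lambda$ to $T_p\wh J$ comes from a unique homomorphism $h_\lambda\colon\wh J\to\wh{\mathbb G}_m$ over $\mc O_C$. Put $\omega_\lambda=d\log h_\lambda$, viewed as a form on $X_C$. By \cite{Tate} this rule extends to a Galois-equivariant $C$-linear surjection
\[
\Hom(V,C(1))\to H^0(X_C,\Omega^1),\qquad v\mapsto\omega_v,
\]
dual to the Hodge--Tate inclusion $\Lie J\otimes C(1)\subseteq V\otimes C$. For $a\in\wh J(C)$ one has $\log h_\lambda(a)=\langle\omega_\lambda,\log a\rangle$.

For $z\in X(C)$ let $F_n(z)$ be the fibre of $X_n$ over $z$. On the neighbourhood of $z$ where $[w-z]\in\wh J$, set $h_z(w)=h_\lambda([w-z])$. Thus $h_z(z)=1$ and $d\log h_z=\omega_\lambda$.

\begin{lem}\label{lem:local}
Over this neighbourhood, $X_n$ is canonically the contracted product of $F_n(z)$ with the torsor $u^{p^n}=h_z$.
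\end{lem}
\begin{proof}
The torsor of $p^n$-th division points is additive, and $\iota(w)=\iota(z)+[w-z]$. Over $\wh J$ this torsor is induced from $[p^n]\colon\wh J\to\wh J$, which $h_\lambda$ maps to the Kummer torsor of $\wh{\mathbb G}_m$.
\end{proof}

\begin{defn}
We call $\lambda$ \emph{simple} if it is surjective and $\omega_\lambda$ is a nonzero form with $2g-2$ distinct zeros. If $z\in X(C)$ is fixed by $G_{K_\infty}$, its \emph{Kummer character} is the homomorphism $c_z\colon G_{K_\infty}\to\Z_p(1)$ giving the action on $\varprojlim F_n(z)$.
\end{defn}

By Bertini's theorem, the simple $\lambda$ are open and dense among the surjective ones. The group $G_{K_\infty}$ fixes $\omega_\lambda$, so after a finite extension of $K$ it fixes each zero. As $\Z_p(1)$ is torsion-free, the vanishing of $c_z$ is unaffected by further finite extensions.

\subsection{A model for a simple zero}
For a smooth projective curve $Y$ over $C$, let $\Ab(Y)$ be the abelian part of the reduction of its Jacobian. It is the product of the Jacobians of the residue curves at the type $2$ points of the Berkovich space of $Y$ (see \cite[Chapter 4]{Berkovich}).

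Let $Y_n$ be the smooth projective curve $w^2=1-u^{p^n}$, with $\mu_{p^n}$ acting on $u$. For $n\geqslant2$ the abelian variety $(1-\tau)\Jac(Y_n)$ has dimension $\phi(p^n)/2$ and has complex multiplication by $\Q(\mu_{p^n})$. It thus has good reduction over $C$, and
\begin{equation}\label{eq:CM}
\dim(1-\tau)\Ab(Y_n)=\phi(p^n)/2.
\end{equation}
Stable reductions of such Fermat quotients are studied in \cite{CM}. We only need to know roughly where the relevant components lie.

\begin{lem}\label{lem:model}
There is a constant $c$, depending only on $p$, with the following property for large $n$. A type $2$ point of $Y_n$ which contributes to $(1-\tau)\Ab(Y_n)$ satisfies $|w|^2\leqslant c|p|^n$.
\end{lem}
\begin{proof}
Let $\eta$ be such a point, and let $\eta'$ be its image in the $u$-line. Then $\eta'$ is the boundary point of a disc $|u/a-1|\leqslant\rho$, with $a\ne0$ and $\rho\leqslant1$. Set $\rho_0=|1-\zeta|$, where $\zeta$ has order $p^2$.

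Suppose that $\rho>\rho_0$. Then $\mu_{p^2}$ fixes $\eta'$ and acts trivially on its residue field. The product of the residue fields of the points above $\eta'$ has degree at most $2$ over that field. So $\mu_{p^2}$ acts on this product through a group of order at most $2$, and $\tau$ acts trivially. Thus $\eta$ does not contribute.

So $\rho\leqslant\rho_0$. On the disc we then have $|(u/a)^{p^n}-1|\leqslant c_0|p|^n$, with $c_0$ depending only on $p$. If $|4(1-a^{p^n})|>c_0|p^na^{p^n}|$, then $1-u^{p^n}$ is a square on the disc and $\eta$ has genus $0$. Hence $|4(1-a^{p^n})|\leqslant c_0|p^na^{p^n}|$. For large $n$ this forces $|a|=1$, and the claim follows with $c=c_0/|4|$.
\end{proof}

\subsection{The reduction of $P_n$}
Since $k$ is algebraically closed, $G_{K_n}$ acts on $\Ab(X_n)$ by automorphisms over $k$. It does so through a finite quotient, and it commutes with $\mu_{p^n}$.

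\begin{prop}\label{prop:prym}
Let $\lambda$ be simple, and suppose that $G_{K_\infty}$ fixes the zeros of $\omega_\lambda$. There is an integer $m$ such that the following hold for all large $n$.
\begin{enumerate}
\item The abelian variety $P_n$ has potentially good reduction, and its reduction $\overline P_n$ is supersingular.
\item There is an equivariant isogeny between $\overline P_n$ and a product $\prod_zB_z$ indexed by the zeros of $\omega_\lambda$. Each $\sigma\in G_{K_\infty}$ acts on $B_z$ as $\pm\zeta$, for some $\zeta\in\mu_{p^n}$ which agrees with $c_z(\sigma)$ modulo $\mu_{p^m}$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $z$ be a zero of $\omega_\lambda$. Then $1-h_z$ has a double zero at $z$, so $h_z=1-w^2$ for a coordinate $w$ on a small disc around $z$. For large $n$ this disc contains $D_{z,n}=\{|w|^2\leqslant c|p|^n\}$. The discs $D_{z,n}$ are then disjoint. Each is stable under $G_{K_\infty}$, being the connected component of $\{|h_z-1|\leqslant c|p|^n\}$ containing $z$.

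By Lemma \ref{lem:local}, $X_n$ and $Y_n$ are isomorphic $\mu_{p^n}$-torsors over $D_{z,n}$. By \eqref{eq:CM} and Lemma \ref{lem:model}, the points of $X_n$ above $D_{z,n}$ contribute a factor $B_z$ of dimension $\phi(p^n)/2$ to $(1-\tau)\Ab(X_n)$. These $2g-2$ factors have total dimension $\dim P_n$. So $P_n$ has potentially good reduction, and $\overline P_n$ is isogenous to $\prod_zB_z$. The field $\Q(\mu_{p^n})$ acts on $B_z$ up to isogeny. It has degree $2\dim B_z$ and only one place above $p$. Hence $B_z$ is isoclinic, which proves (1).

This field is its own centralizer in $\End(B_z)\otimes\Q$. So $\sigma$, which has finite order on $B_z$, acts as $\pm\zeta$ with $\zeta\in\mu_{p^n}$. Choose $m\geqslant1$ with $c|p|^m<|p|^{1/(p-1)}$. Then the binomial series for $h_z^{p^{m-n}}$ converges on $D_{z,n}$, and $u^{p^m}/h_z^{p^{m-n}}$ is locally constant on the torsor $u^{p^n}=h_z$. This partitions the part of $X_n$ above $D_{z,n}$ into open and closed pieces indexed by $F_n(z)/\mu_{p^m}$, compatibly with $\mu_{p^n}$ and $G_{K_\infty}$. Accordingly $B_z$ is a product of nonzero factors indexed by this set. The element $\sigma$ permutes them as $c_z(\sigma)$ does, which proves (2).
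\end{proof}

\subsection{Gonality and Kummer classes}
Call $\lambda$ \emph{elliptic} if it factors through $V\to V_pE$ for some elliptic quotient $E$ of $J_{\overline K}$. The elliptic $\lambda$ lie in a countable union of proper subspaces. The next argument is a standard one for gonality in Galois towers (cf.\ \cite{Poonen,CT}).

\begin{lem}\label{lem:gonality}
If $\lambda$ is not elliptic, the gonality of $X_n$ over $\overline K$ tends to infinity.
\end{lem}
\begin{proof}
Suppose that infinitely many $X_n$ carry a nonconstant function of degree at most $e$. Its conjugates under $A=\mu_{p^n}$ generate the function field of a curve $Z_n$, and $X_n\to Z_n$ has degree at most $e$. At most $1+\log_2e$ conjugates are needed to generate this field. So the genus of $Z_n$ is bounded, by Castelnuovo's inequality.

The kernel $A_0$ of the action of $A$ on $Z_n$ has order at most $e$. By the Hurwitz bound, $Z_n$ has genus at most $1$ for large $n$. As $A$ acts freely on $X_n$, it has no fixed point on $Z_n$ once $p^n>e$. So $Z_n$ has genus $1$ and $A$ acts by translations.

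Thus $X_n/A_0\to X$ is pulled back from an \'etale cover of $Z_n/A$, along a map $f_n\colon X\to Z_n/A$ of degree at most $e$. The endomorphisms $f_n^*f_{n*}$ of $J$ are bounded for the Rosati norm, so only finitely many occur. Hence there are a map $f\colon X\to E$ to a curve of genus $1$ and an integer $r$ with
\[
p^r\lambda\in f^*H^1(E,\Z_p(1))+p^n\Hom(T,\Z_p(1))
\]
for infinitely many $n$. Therefore $\lambda$ is elliptic.
\end{proof}

\begin{prop}\label{prop:nontorsion}
Let $y\ne x$ be a point of $X(K)$ and let $N\geqslant0$. Suppose that $\lambda$ is simple and not elliptic, and that $\omega_\lambda$ vanishes at neither $x$ nor $y$. Then the following holds for large $n$. Let $D$ be a $K_n$-rational divisor on $X_n$ of the form $\tilde x$ or $\tilde y-\tilde x$, with $\tilde x$ above $x$ and $\tilde y$ above $y$. Then $p^N(1-\tau)D$ has nonzero Kummer class in $H^1(K_n,T_p\Jac(X_n))$.
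\end{prop}
\begin{proof}
By Proposition \ref{prop:prym}, $P_n$ has good supersingular reduction over a finite extension $K'$ of $K_n$. Put $Q=p^N(1-\tau)^2D\in P_n(K')$.

We first check that $Q$ reduces to zero. The function $h_x$ maps a small disc around $x$ isomorphically onto a disc around $1$. By Lemma \ref{lem:local}, the points $\tilde x$ and $\tau\tilde x$ therefore lie in a common closed disc in $X_n$ when $n$ is large. The same holds for $\tilde y$. The map $X_n\to P_n$ given by $w\mapsto(1-\tau)[w-\tilde x]$ has constant reduction on any disc, since $\overline P_n$ contains no rational curve. So $Q$ lies in the formal group $\wh P_n(K')$.

Suppose that the Kummer class vanishes. Then $Q$ is divisible by every power of $p$ in $P_n(K')$. As $\overline P_n(k)$ has no $p$-torsion, this remains true in $\wh P_n(K')$. The valuation of $K'$ is discrete, so $Q=0$. Thus the nonzero divisor $p^N(1-\tau)^2D$ is principal, and $X_n$ has gonality at most $4p^N$. By Lemma \ref{lem:gonality} this fails for large $n$.
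\end{proof}

\section{The Galois action over $K(J[p^\infty])$}\label{s:galois}

The purpose of this section is to show that no part of $V_pP_n$ becomes trivial over $K_\infty$.

\subsection{Statement and reduction steps}

\begin{prop}\label{prop:noinv}
There is a nonempty open set of simple $\lambda$ such that $(V_pP_n)^{G_{K_\infty}}=0$ for all large $n$.
\end{prop}

We shall compare the action in Proposition \ref{prop:prym}(2) with the following bound.

\begin{lem}\label{lem:inertia}
There is an integer $N_0\geqslant1$ with the following property. Let $W$ be a potentially semistable representation of some $G_{K_n}$ on which $G_{K_\infty}$ acts trivially. Then $\sigma^{N_0}$ acts trivially on $D_{\mathrm{pst}}(W)$ for every $\sigma\in G_{K_\infty}$. Moreover, the connected algebraic monodromy group of $V\oplus W$ is isogenous to $G$.
\end{lem}
\begin{proof}
After increasing $n$, the Zariski closure $G'$ of the image of $G_{K_n}$ in $\mathrm{GL}(V\oplus W)$ is connected. By (S2), both $G'$ and $G$ have dimension $\dim\Gamma$, so $G'\to G$ is an isogeny. Now $D_{\mathrm{pst}}$ is a fibre functor on the representations of $G'$, and $\sigma$ acts on it by a tensor automorphism. This automorphism is trivial on representations of $G$, because $V$ is semistable. So its order divides the degree of the isogeny.

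To bound this degree, choose a maximal torus $S\subseteq G$ over $\Q_p$, with preimage $S'\subseteq G'$. The degree is $[X_*(S):X_*(S')]$. Let $Y\subseteq X_*(S)$ be generated by the Galois conjugates of the cocharacters in the conjugacy class of the Hodge--Tate cocharacter $\mu$. Since $\mu$ lifts to $G'$, we have $Y\subseteq X_*(S')$. The space $Y_\Q$ is stable under the Weyl group and the Galois group. It is thus the rational cocharacter space of a connected normal $\Q_p$-subgroup of the reductive quotient of $G$. This subgroup contains the image of $\mu$, so it is the whole quotient by (S2). We may take $N_0=[X_*(S):Y]$.
\end{proof}

The argument now splits according to how $\Gamma$ moves the zeros of $\omega_\lambda$.

\begin{lem}\label{lem:cases}
One of the following holds.
\begin{enumerate}
\item[(a)] There is a nonempty open set of simple $\lambda$ such that, for each zero $z$ of $\omega_\lambda$, one has $\omega_{\xi\lambda}(z)\neq0$ for some $\xi\in\g$.
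\item[(b)] The group $G$ is a torus. It acts on $V$ through two distinct Galois-conjugate characters $\psi$ and $\psi'$, with $\psi\psi'$ cyclotomic. The zeros of every simple $\omega_\lambda$ are algebraic over $K$.
\item[(c)] The reductive quotient of $G$ is a split torus.
\end{enumerate}
\end{lem}
\begin{proof}
The set $\mc I$ of pairs $(v,z)\in\Hom(V,C(1))\times X_C$ with $\omega_v(z)=0$ is a vector bundle over $X_C$. So it is irreducible of dimension $2g$. Let $\mc I'$ be the closed subset where also $\omega_{\xi v}(z)=0$ for all $\xi\in\g$. If $\mc I'\ne\mc I$, then its image in $\Hom(V,C(1))$ is not Zariski dense, and (a) holds.

Suppose that $\mc I'=\mc I$. Then every linear form $v\mapsto\omega_v(z)$ is an eigenvector of every $\xi\in\g$. The eigenvalue is a regular function of $z$, and so is constant. These forms span, up to a twist, the subspace $V^1=\Lie J\otimes C(1)$ of $V\otimes C$. Hence $G$ acts on $V^1$ through a character $\psi$. In particular Galois multiplies each $\omega_\lambda$ by scalars, so the zeros are algebraic.

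The subspace $V^1$ is Lagrangian for the Weil pairing. So $G$ acts on $(V\otimes C)/V^1$ through a character $\psi'$ with $\psi\psi'$ cyclotomic. The two characters have different Hodge--Tate weights, and $\Gal(\overline\Q_p/\Q_p)$ permutes them. If it fixes both, we are in case (c). Otherwise the $\psi'$-eigenspace is conjugate to the $\psi$-eigenspace, so both have dimension $g$, and we are in case (b).
\end{proof}

\begin{prop}\label{prop:kummer}
In cases \emph{(a)} and \emph{(b)} there is a nonempty open set of simple $\lambda$ such that $c_z\ne0$ for every zero $z$ of $\omega_\lambda$.
\end{prop}

Granting this for the moment, we deduce the main result of the section.

\begin{proof}[Proof of Proposition \ref{prop:noinv}]
Set $W_n=(V_pP_n)^{G_{K_\infty}}$. It is a potentially semistable representation of $G_{K_n}$, and it can only grow when $K$ is enlarged.

In case (c) let $\lambda$ be simple, and suppose that $W_n\ne0$. By Lemma \ref{lem:inertia}, the connected monodromy group of $W_n$ is split solvable. So an open subgroup of $G_K$ stabilizes a line in $W_n$. This line has integral slope, which contradicts Proposition \ref{prop:prym}(1) if $n$ is large.

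In cases (a) and (b) take $\lambda$ as in Proposition \ref{prop:kummer}, and suppose that $W_n\neq0$ for infinitely many $n$. Up to duality, $D_{\mathrm{pst}}(V_pP_n)$ is the rational Dieudonn\'e module of $\overline P_n$, with the induced Galois action. So there is a zero $z$ such that $D_{\mathrm{pst}}(W_n)$ has nonzero projection to the summand given by $B_z$, for infinitely many $n$.

Let $\sigma\in G_{K_\infty}$ act on $B_z$ as $\pm\zeta$. By Lemma \ref{lem:inertia}, the element $\zeta^{2N_0}-1$ of the field $\Q(\mu_{p^n})$ kills a nonzero vector, and so is zero. By Proposition \ref{prop:prym}(2), $2N_0p^mc_z(\sigma)$ lies in $p^n\Z_p(1)$. Letting $n$ grow gives $c_z=0$, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{prop:kummer}}
Both cases use the following observation. Let $L\supseteq K_\infty$ be algebraic over $K$, and let $a\in\wh J(\wh L)$. Suppose that $\lambda$ kills the Kummer class of $a$ over $L$. Then $\alpha=h_\lambda(a)$ has a compatible system $\alpha^\flat$ of $p$-power roots in $\wh L$. So $b=\log[\alpha^\flat]$ satisfies
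\begin{equation}\label{eq:b}
b\in\BB^{G_L},\qquad\theta(b)=\langle\omega_\lambda,\log a\rangle.
\end{equation}
If $z$ is a simple zero of $\omega_\lambda$, we write $z(v)$ for the nearby zero of $\omega_v$. It is an analytic function of $v\in\Hom(V,C(1))$ near $\lambda$.

\subsubsection*{Case \emph{(a)}}
Take $\lambda$ as in Lemma \ref{lem:cases}(a), and suppose that $c_z=0$ for a zero $z$. Choose $z_0\in X(\overline K)$ with $a=[z-z_0]\in\wh J$, and enlarge $K$ so that $z_0$ is rational. Let $L\supseteq K_\infty$ be cut out by the Tate module of the $1$-motive $\Z\to J$ given by $1\mapsto\iota(z_0)$. This is a de Rham representation. Over $L$ the Kummer classes of $\iota(z)$ and of $a$ agree. So \eqref{eq:b} gives an element $b$ with $\theta(b)=S(\lambda)$, where
\[
S(v)=\int_{z_0}^{z(v)}\omega_v .
\]
For $\gamma\in\Gamma_L$ close to $1$ we have $\gamma(\theta(b))=S(\gamma\lambda)$. Since $S$ is analytic, $\theta(b)$ is a locally analytic vector. By Theorem \ref{thm:la} it generates a finite-dimensional representation of $\g_L$. The map $\g_L\to\g$ is surjective. Hence, for every $\xi\in C\otimes\g$, the power series
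\[
f(s)=S(\exp(s\xi)\lambda)\in C[[s]]
\]
satisfies a nonzero linear differential equation with constant coefficients.

By (S2) we have $\g=\Lie G$. So $C\otimes\g$ is spanned by the derivatives of homomorphisms from $\mathbb G_a$ or $\mathbb G_m$ to $G_C$. Choose such a derivative $\xi$ with $\omega_{\xi\lambda}(z)\ne0$, and set $u=s$ or $u=e^s$ accordingly. If $\eta_1,\dots,\eta_g$ is a basis of regular forms, then
\[
\omega_{\exp(s\xi)\lambda}=\sum_ia_i(u)\eta_i,\qquad f(s)=\sum_ia_i(u)\Big(I_i+\int_z^{z_s}\eta_i\Big).
\]
Here the $a_i$ are polynomials or Laurent polynomials, the $I_i$ are constants, and $z_s$ is the zero of $\sum_ia_i(u)\eta_i$ near $z$. By the choice of $\xi$, the point $z_s$ is not constant.

These formal identities and the differential equation are defined over a finitely generated field. We embed that field in $\mathbb C$. Then $f$ is an entire function of $s$. Let $Z$ be the smooth irreducible algebraic curve on which the germ $(u,z_s)$ lies. It dominates $X$, so $H_1(Z,\Q)\to H_1(X,\Q)$ is surjective.

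Let $\delta$ be a loop in $Z$ with $\int_\delta ds=0$. Analytic continuation along $\delta$ does not change $f$. By the formula above, it adds $\sum_ia_i(u)\int_\delta\eta_i$. Putting $s=0$ gives $\int_\delta\omega_\lambda=0$. So the periods of $\omega_\lambda$ vanish on a subspace of $H_1(X,\Q)$ of codimension at most $1$. Its cohomology class is therefore a multiple of a rational class, whence $\int_X\omega_\lambda\wedge\overline{\omega}_\lambda=0$. This is impossible, as $\omega_\lambda\ne0$.

\subsubsection*{Case \emph{(b)}}
Here $V$ has no trivial subquotient, so $J$ has good reduction of $p$-rank $0$. Multiplication by $p$ is then bijective on the $k$-points of the reduction. As $\wh J(K)$ is $p$-adically complete, every point of $J(K)$ has the same Kummer class as some point of $\wh J(K)$.

Fix a simple $\lambda_0$, and enlarge $K$ so that the zeros $z_i$ of $\omega_{\lambda_0}$ are rational. Choose $a_i\in\wh J(K)$ with the same Kummer class as $\iota(z_i)$. For $v$ near $\lambda_0$ set
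\[
S_i(v)=\big\langle\omega_v,\log(a_i+[z_i(v)-z_i])\big\rangle .
\]
Since $\omega_v$ vanishes at $z_i(v)$, the derivative of $S_i$ in a direction $v'$ is $\langle\omega_{v'},\log a_i\rangle+\int_{z_i}^{z_i(v)}\omega_{v'}$. The canonical system has no base points, so $z_i(v)$ is not constant. Hence $S_i$ is a nonzero power series. There is thus a nonempty open set of simple $\lambda$ near $\lambda_0$ on which no $S_i$ vanishes.

Take such a $\lambda$, and suppose that $c_z=0$ for $z=z_i(\lambda)$. Enlarge $K$ so that $z$ is rational. Then \eqref{eq:b}, applied to $a=a_i+[z-z_i]\in\wh J(K)$, gives $b\in\BB^{G_{K_\infty}}$ with $\theta(b)=S_i(\lambda)\neq0$.

Let $\Pi\subseteq C$ be the $\Q_p$-span of the $\Gamma$-orbit of $\theta(b)$. Because $a$ is rational, $\Pi$ is a nonzero subquotient of $\Hom(V,\Q_p(1))\cong V$. Its preimage in $\BB$ is a representation of $\Gamma$, and is an extension of $\Pi$ by $\Q_p(1)$. The group $\Gamma$ is commutative and $\psi\psi'\notin\{\psi,\psi'\}$, so this extension splits. We obtain a nonzero element of $D_{\mathrm{crys}}(\Pi^\vee)^{\varphi=p}$. But the slopes of $D_{\mathrm{crys}}(V^\vee)$ lie strictly between $0$ and $1$, a contradiction. \qed

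\section{The Alexander module and the Kummer map}

We now prove the results of the introduction. In the statements below, $K$ is any subfield of a complete discretely valued field of mixed characteristic $(0,p)$. Such a field embeds in a complete discretely valued field with algebraically closed residue field, and Galois-fixed elements stay fixed when $K$ is enlarged. So in the proofs of Theorems \ref{thm:alexander} and \ref{thm:main} we may use the assumptions of the previous sections. We may also fix a point $y\ne x$ of $X(K)$.

\subsection{The relative Alexander module}
Set $\Lambda=\Z_p[[T]]$, with augmentation ideal $I$ and fraction field $\mathbb F$. Let $\wh\Lambda=\varprojlim(\Lambda/I^i)[1/p]$. This is the completed symmetric algebra of $V$, and it is flat over $\Lambda$. The image in $\wh\Lambda$ of the group element $[v]$, for $v\in T$, is $e^v$.

For a finite quotient $A$ of $T$ let $X_A\to X_{\overline K}$ be the corresponding cover. Let $S_A$ be the preimage of $\{x,y\}$, and let $M_A=H_1(X_A,S_A;\Z_p)$ be the relative \'etale homology. It is the Tate module of the $1$-motive $\mathrm{Div}^0_{S_A}\to\Jac(X_A)$. In particular, if a divisor is the boundary of a Galois-fixed element of $M_A$, then its Kummer class vanishes.

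Put $M=\varprojlim M_A$ and $H=\varprojlim T_p\Jac(X_A)=\Delta'/\Delta''$. The tower is pulled back from the maps $[p^n]$ on $J$. So it is defined over $K$ and has a rational point $\tilde x$ above $x$. Choose a geometric point $\tilde y$ above $y$. We get an exact sequence
\[
0\to H\to M\xrightarrow{\ \partial\ }\Lambda\tilde x\oplus\Lambda\tilde y,
\]
on which $G_K$ acts semilinearly and $G_{K_\infty}$ acts $\Lambda$-linearly.

A surface of genus $g$ has a cell structure with two vertices, $2g+1$ edges and one face. By comparison with topology, this gives $M_A=M\otimes_\Lambda\Z_p[A]$ and
\[
M\cong\Lambda^{2g+1}/\Lambda\cdot(1-[\beta_1],[\alpha_1]-1,\dots,1-[\beta_g],[\alpha_g]-1,0)
\]
for a basis $\alpha_i,\beta_i$ of $T$. The entries of the relation are coprime, so $M$ is torsion-free.

For $\lambda$ as in \S\ref{s:prym} we write $M_n$ for the module attached to $X_n$, and $m_n$ for the image of $m\in M$. Then $(1-\tau)M_n$ is a torsion-free module over $\Z_p[\zeta_{p^n}]$. For $f\in\Lambda$ let $f_n$ be its image in this ring.

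\begin{lem}\label{lem:weierstrass}
Let $f\in\Lambda$ be nonzero. For all surjective $\lambda$ outside a nowhere dense closed set, there is an $N$ such that $f_n$ divides $p^N$ for all large $n$.
\end{lem}
\begin{proof}
Suppose that the lowest homogeneous term of $f$ in $\wh\Lambda$ does not vanish at $\lambda$. Then the image of $f$ in $\Z_p[[\Z_p(1)]]$ is nonzero, and the Weierstrass preparation theorem applies.
\end{proof}

\begin{thm}\label{thm:alexander}
One has $H^{G_{K_\infty}}=0$.
\end{thm}
\begin{proof}
Let $m\in H$ be nonzero and fixed by $G_{K_\infty}$. Choose a $\Lambda$-linear form on $M$ whose value $f$ at $m$ is nonzero. Choose $\lambda$ satisfying both Proposition \ref{prop:noinv} and Lemma \ref{lem:weierstrass}. For large $n$, the induced linear form on $M_n$ sends $(1-\tau)m_n$ to $(1-\tau)f\neq0$. So $(1-\tau)m_n$ is a nonzero element of $(V_pP_n)^{G_{K_\infty}}$, a contradiction.
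\end{proof}

\subsection{From paths to homology}

\begin{lem}\label{lem:paths}
There is a $G_K$-equivariant map $\mathrm{cl}\colon(P_{x,y}/U'')(\Q_p)\to M\otimes_\Lambda\wh\Lambda$. For every $\gamma$ one has $\partial\,\mathrm{cl}(\gamma)=e^v\tilde y-\tilde x$ for some $v\in V$.
\end{lem}
\begin{proof}
Let $\Delta_{x,y}$ be the right $\Delta$-torsor of pro-$p$ paths. Send a path or a loop starting at $x$ to the class in $M$ of its lift starting at $\tilde x$. Call this map $\mathrm{cl}$. It is continuous and Galois-equivariant, and
\[
\mathrm{cl}(\gamma\delta)=\mathrm{cl}(\delta)+[\delta]\,\mathrm{cl}(\gamma)\qquad(\delta\in\Delta).
\]
Extend it linearly to $\Z_p[[\Delta_{x,y}]]$. Let $I_\Delta$ be the augmentation ideal of $\Z_p[[\Delta]]$. The formula shows that $\Z_p[[\Delta_{x,y}]]I_\Delta^{i+1}$ maps into $I^iM$. We therefore get a map
\[
\varprojlim_i\big(\Z_p[[\Delta_{x,y}]]/I_\Delta^i\big)[1/p]\to M\otimes_\Lambda\wh\Lambda .
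\]
The set $P_{x,y}(\Q_p)$ consists of the group-like elements of the source. By Zariski density the formula persists for $\delta\in U(\Q_p)$, with $[\delta]=e^v$ where $v$ is the image of $\delta$ in $V$. This gives the shape of $\partial\,\mathrm{cl}(\gamma)$. It also shows that $\mathrm{cl}$ is a homomorphism on the derived subgroup of $U$. So $\mathrm{cl}$ is constant on $U''$-orbits.
\end{proof}

\subsection{Injectivity}

\begin{thm}\label{thm:main}
If $x\neq y$ are points of $X(K)$, then $G_{K_\infty}$ has no fixed point in $(P_{x,y}/U'')(\Q_p)$.
\end{thm}
\begin{proof}
Suppose that $\gamma$ is a fixed point, and set $W=M^{G_{K_\infty}}$. As $\End_\Lambda(M)$ is Noetherian, $W$ is the common kernel of finitely many operators $\sigma-1$. By flatness, $\mathrm{cl}(\gamma)$ lies in $W\otimes_\Lambda\wh\Lambda$. By Theorem \ref{thm:alexander}, the map $\partial$ identifies $W_{\mathbb F}=W\otimes_\Lambda\mathbb F$ with a $G_K$-stable subspace of $\mathbb F\tilde x\oplus\mathbb F\tilde y$. After extension of scalars to $\mathrm{Frac}\,\wh\Lambda$, this subspace contains a vector $e^v\tilde y-\tilde x$, by Lemma \ref{lem:paths}.

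We claim that $\partial W_{\mathbb F}$ contains a $G_K$-fixed element $D$ of the form $\tilde x$, or of the form $[v]\tilde y-\tilde x$ with $v\in T$. If $W_{\mathbb F}$ has dimension $2$, take $D=\tilde x$. If it has dimension $1$, then $e^v\in\mathbb F$. Some $p$-power of $e^v$ lies in the normal ring $\Lambda$, so $e^v\in\Lambda$. For a primitive element $v'\in T$, the element $[v']$ is not a $p$-th power in $\Lambda$, even modulo $p$. Hence $v\in T$. Now $D=[v]\tilde y-\tilde x$ spans a $G_K$-stable line and $\tilde x$ is fixed, so $D$ is fixed. This proves the claim.

The unique preimage of $D$ in $W_{\mathbb F}$ is fixed by all of $G_K$. Write it as $m/f$, with $m\in M$ and $0\ne f\in\Lambda$. Since $M$ is torsion-free,
\begin{equation}\label{eq:rational}
\partial m=fD,\qquad f\,\sigma(m)=\sigma(f)\,m\quad(\sigma\in G_K).
\end{equation}
By Baire's theorem we can choose $\lambda$ satisfying both Lemma \ref{lem:weierstrass} for $f$ and the hypotheses of Proposition \ref{prop:nontorsion}. Let $N$ be given by that lemma, and let $n$ be large.

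The group $G_{K_n}$ acts trivially on $\mu_{p^n}$, and $f_n\ne0$. So \eqref{eq:rational} shows that $G_{K_n}$ fixes $(1-\tau)m_n$. It therefore fixes the element
\[
(p^N/f_n)\cdot(1-\tau)m_n\in M_n,
\]
whose boundary is the divisor $p^N(1-\tau)D$ on $X_n$. The Kummer class of this divisor over $K_n$ is thus zero. This contradicts Proposition \ref{prop:nontorsion}.
\end{proof}

\begin{cor}\label{cor:depth}
Let $K$ be finite over $\Q_p$, and let $U_i$ be the largest metabelian quotient of $U$ of nilpotency class at most $i$. Then $j_i\colon X(K)\to H^1(G_K,U_i(\Q_p))$ is injective for large $i$.
\end{cor}
\begin{proof}
If $j_1(y)=j_1(y')$, then $[y'-y]$ lies in the finite group $J(K)_{\mathrm{tors}}$. No nonzero translation of $J$ preserves $\iota(X)$, since $g\geqslant2$. So only finitely many pairs $y\neq y'$ are identified by $j_1$.

Suppose that one such pair is identified by every $j_i$. The fixed points in the corresponding quotients of $P_{y,y'}$ are then nonempty torsors under unipotent groups over $\Q_p$. By dimension, this inverse system satisfies the Mittag-Leffler condition. So its limit is nonempty, contrary to Theorem \ref{thm:main}.
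\end{proof}

\end{document}
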